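\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{Definition}{Definition}
\newtheorem*{Wigner}{Wigner's theorem}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\tr{\operatorname{Tr}}
\newcommand{\ler}[1]{\left( #1 \right)}

\begin{document}

\title[Preservers of Bregman and Jensen divergences]{Short proofs for the preservers of Bregman and Jensen divergences on quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Virosztek proved that a bijection of the state space of a finite quantum system is a unitary or antiunitary conjugation if it preserves the Bregman divergence of a differentiable strictly convex function, or the Jensen divergence of a strictly convex member of the Matrix Entropy Class. We give short proofs of both results, using Wigner's theorem and convexity in one real variable. In the Jensen case, the concavity of $1/f''$ replaces the matrix condition on the generating function $f$.
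\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and overview of the literature}

By Wigner's theorem, the symmetries of the transition probability between pure states come from unitary and antiunitary operators. The same is true for many quantities which compare mixed states. This was shown for the relative entropy by L.~Moln\'ar \cite{m08}, for the Jensen--Shannon divergence by Moln\'ar and W.~Timmermann \cite{mt09}, and for the Holevo bound by Moln\'ar and G.~Nagy \cite{mn14}.

The relative entropy is a \emph{Bregman divergence}, and the Jensen--Shannon divergence is a \emph{Jensen divergence}. Moln\'ar, J.~Pitrik and D.~Virosztek studied the preservers of these two families on the positive definite cone by means of order automorphisms \cite{mpv16}. The corresponding theorems on the state space, which are our subject, are due to Virosztek \cite{v16}.

His proof for Bregman divergences splits according to whether $f'(0+)$ is finite. One case rests on an analysis of supports and rank-two states, the other on an extremal problem, and both end by recovering a mixed state from its divergences from pure states. His proof for Jensen divergences identifies the pure states through the joint convexity theorem of \cite{pv15}. It then recovers the spectral projections of a mixed state one at a time with Weyl's inequality, and finally recovers the eigenvalues.

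\subsection{Goals}

We prove both theorems of \cite{v16} in full generality by shorter arguments.

A convex combination of two states is the unique minimizer of their average Bregman divergence to a third state. A preserver is therefore affine, so we need neither a case distinction nor a recovery of mixed states. The minimizing property is well known: see Banerjee, Merugu, Dhillon and Ghosh \cite{bmdg05}, and for the relative entropy, Donald's identity \cite{d87}.

For Jensen divergences, we show that the maximally mixed state is fixed and that the pure states are the states farthest from it. This is an instance of the classical principle that isometries fix a unique Chebyshev centre, and it involves commuting operators only. A single application of the scalar Jensen inequality then recovers the mixed states.

From \cite{v16} we keep the plan of reducing to Wigner's theorem, the auxiliary function $g$ in Claim~\ref{separate}, and Lemma~\ref{pure}, which we prove again. Wigner's theorem is the only preserver result that we quote.

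\subsection{Basic notions and notations}

We fix a complex Hilbert space $\cH$ of finite dimension $n$. The case $n=1$ is trivial, so let $n\geq 2$. A \emph{state} is a positive semidefinite operator of trace one. The states form a convex set $\cS(\cH)$. Its extreme points are the rank-one projections, or \emph{pure states}, and their set is denoted by $\cP_1(\cH)$. For a continuous real function $f$ on $[0,\infty)$ we write
$$
F(A)=\tr f(A) \qquad (A\geq 0).
$$
The function $F$ is continuous. If $f$ is $C^1$ on $(0,\infty)$, then
\begin{equation}\label{deriv}
\frac{d}{dt}F(X+tY)=\tr Y f'(X+tY)
\end{equation}
whenever $X,Y$ are self-adjoint and $X+tY$ is positive definite. (This standard formula follows from the cyclicity of the trace for polynomials, and by $C^1$ approximation in general.)

\subsection{Bregman divergences on positive semidefinite operators}\label{bregdef}

Let $f$ be continuous and strictly convex on $[0,\infty)$, and $C^1$ on $(0,\infty)$. For positive definite $A,B$ put
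$$
H_f(A,B)=F(A)-F(B)-\tr f'(B)(A-B),
$$
and for $A,B\geq0$ put $H_f(A,B)=\lim_{\eps\to0+}H_f(A+\eps I,B+\eps I)$.

We recall why \emph{this limit exists in $[0,\infty]$ and vanishes exactly when $A=B$.} In terms of the spectral decompositions $A=\sum_a aP_a$ and $B=\sum_b bQ_b$, the quantity under the limit is
$$
\sum_{a\neq b}\big(f(a+\eps)-f(b+\eps)-f'(b+\eps)(a-b)\big)\tr P_aQ_b .
$$
By strict convexity, each bracket has a limit in $(0,\infty]$, while $\tr P_aQ_b$ is the squared Hilbert--Schmidt norm of $P_aQ_b$. So the limit exists, and it is zero if and only if $P_aQ_b=0$ for all $a\neq b$. As $P_a(A-B)Q_b=(a-b)P_aQ_b$, this means $A=B$.

\subsection{Jensen divergences on positive semidefinite operators}

For $f$ continuous and strictly convex on $[0,\infty)$, and $A,B\geq 0$, put
$$
J_f(A,B)=\frac{F(A)+F(B)}{2}-F\ler{\frac{A+B}{2}}.
$$
In \cite{v16}, the function $f$ is taken from the following class of Chen and Tropp \cite{ct14}.

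\begin{Definition}
A function belongs to the Matrix Entropy Class if it is affine, or if it is a convex function $f\in C^0([0,\infty))\cap C^2((0,\infty))$ such that, in every finite dimension, $X\mapsto\ler{\mathbf{D}f'[X]}^{-1}$ is concave on the positive definite operators in the semidefinite order. Here $\mathbf{D}f'[X]$ is the Fr\'echet derivative of $Y\mapsto f'(Y)$ at $X$.
\end{Definition}

In dimension one, $\mathbf{D}f'[x]$ is multiplication by $f''(x)$. Hence every strictly convex member of the class satisfies
\begin{equation}\label{scalar}
f''>0 \quad\text{and}\quad 1/f'' \text{ is concave on } (0,\infty).
\end{equation}

\begin{Example}
For $f(x)=x\log x$ we have $1/f''(x)=x$, and the divergences $H_f$ and $J_f$ of two states are their relative entropy and their Jensen--Shannon divergence. For $f(x)=(x^q-x)/(q-1)$ with $1<q\leq2$ we have $1/f''(x)=x^{2-q}/q$. In both cases \eqref{scalar} is evident.
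\end{Example}

\section{The main results}

The first statement is \cite[Theorem 1]{v16}, and the second contains \cite[Theorem 2]{v16}.

\begin{theorem}\label{breg}
Suppose that $f\in C^0([0,\infty))\cap C^1((0,\infty))$ is strictly convex. Every bijection $\phi$ of $\cS(\cH)$ satisfying
$$
H_f(\phi(A),\phi(B))=H_f(A,B)\qquad \ler{A,B\in\cS(\cH)}
$$
has the form $\phi(A)=UAU^*$ with a unitary or antiunitary operator $U$ on $\cH$.
\end{theorem}

\begin{theorem}\label{jen}
Suppose that $f\in C^0([0,\infty))\cap C^2((0,\infty))$ satisfies \eqref{scalar}, as all strictly convex members of the Matrix Entropy Class do. Every bijection $\phi$ of $\cS(\cH)$ satisfying
$$
J_f(\phi(A),\phi(B))=J_f(A,B)\qquad \ler{A,B\in\cS(\cH)}
$$
has the form $\phi(A)=UAU^*$ with a unitary or antiunitary operator $U$ on $\cH$.
\end{theorem}

\section{Proofs}

\begin{Remark}
Adding an affine function to $f$ affects neither the divergences nor the hypotheses. We normalize $f$ by $f(0)=f(1)=0$, so that $F$ vanishes on pure states.
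\end{Remark}

Both proofs use the following classical result (see \cite{b64}) through Lemma~\ref{pure}.

\begin{Wigner}
If a bijection $\xi$ of $\cP_1(\cH)$ satisfies $\tr\xi(P)\xi(Q)=\tr PQ$ for all $P,Q$, then there is a unitary or antiunitary $U$ with $\xi(P)=UPU^*$ for all $P$.
\end{Wigner}

\begin{lemma}\label{pure}
Let $f$ be as in either theorem. A bijection of $\cP_1(\cH)$ which preserves $J_f$ is a unitary or antiunitary conjugation.
\end{lemma}

\begin{proof}
For pure states $P,Q$, the positive operator $P+Q$ has trace $2$ and rank at most $2$. Its eigenvalues are therefore $1+s$, $1-s$ and $n-2$ zeros, for some $s\in[0,1]$. From $2+2s^2=\tr(P+Q)^2=2+2\tr PQ$ we get $s^2=\tr PQ$. Now
$$
J_f(P,Q)=-f\ler{\frac{1+s}{2}}-f\ler{\frac{1-s}{2}}
$$
is strictly decreasing in $s$, because $f'$ is strictly increasing. So $J_f(P,Q)$ determines $\tr PQ$, and Wigner's theorem applies.
\end{proof}

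\subsection{The proof of Theorem \ref{breg}}

Let $A,B$ be states, $0<t<1$, and $M=tA+(1-t)B$. For every state $X$,
\begin{multline}\label{mean}
tH_f(A,X)+(1-t)H_f(B,X)\\
=\big[tF(A)+(1-t)F(B)-F(M)\big]+H_f(M,X).
\end{multline}
Indeed, for positive definite operators this holds because $H_f(\cdot,X)-F$ is affine. Adding $\eps I$ to $A,B,X$ and letting $\eps\to0+$ gives the general case, with $+\infty$ allowed on both sides.

The square bracket is finite and independent of $X$. By Subsection~\ref{bregdef}, the left-hand side of \eqref{mean} thus has the unique minimizer $X=M$, and for $t=\frac12$ its minimum is $J_f(A,B)$. The left-hand side is unchanged when $\phi$ is applied to $A$, $B$ and $X$, and $\phi(X)$ ranges over all states. Comparing the minimizers and the minima, we obtain
$$
\phi(M)=t\phi(A)+(1-t)\phi(B),\qquad J_f(\phi(A),\phi(B))=J_f(A,B).
$$
Being an affine bijection, $\phi$ permutes the extreme points of $\cS(\cH)$. By Lemma~\ref{pure}, it agrees on them with a unitary or antiunitary conjugation. Both maps are affine and every state is a convex combination of pure states, so they agree everywhere. \qed

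\subsection{The proof of Theorem \ref{jen}}

Let $w=1/f''$, and let
$$
j(a,b)=\frac{f(a)+f(b)}{2}-f\ler{\frac{a+b}{2}}\qquad(a,b\geq0)
$$
be the scalar Jensen divergence. We need two consequences of \eqref{scalar}. The first is a variant of an observation of Burbea and Rao \cite{br82}.

\begin{itemize}
\item[(a)] \emph{The function $j(\cdot,b)=j(b,\cdot)$ is convex on $[0,\infty)$, strictly so if $b>0$.} For $a,b>0$ we have $2w\ler{\frac{a+b}{2}}\geq w(a)+w(b)>w(a)$, whence
$$
\frac{\partial^2 j}{\partial a^2}(a,b)=\frac{1}{2w(a)}-\frac{1}{4w\ler{\frac{a+b}{2}}}>0.
$$
The assertion follows, since $j$ is continuous on $[0,\infty)^2$.

\item[(b)] \emph{The function $f'$ is concave.} A positive concave function on $(0,\infty)$ is nondecreasing, so $f''=1/w$ is nonincreasing.
\end{itemize}

\begin{claim}\label{centre}
The map $\phi$ fixes $I/n$ and permutes the pure states.
\end{claim}

\begin{proof}
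Put $u(b)=j(1,b)+(n-1)j(0,b)$, which is strictly convex by (a). If a state $A$ has eigenvalues $a_1,\dots,a_n$, then (a) also gives
\begin{equation}\label{radius}
J_f\ler{A,\tfrac In}=\sum_{i=1}^n j\ler{a_i,\tfrac1n}
\leq\sum_{i=1}^n\Big(a_i\,j\ler{1,\tfrac1n}+(1-a_i)\,j\ler{0,\tfrac1n}\Big)=u\ler{\tfrac1n}.
\end{equation}
Equality holds exactly when every $a_i$ is $0$ or $1$, that is, when $A$ is pure.

Write $B=\phi(I/n)$ as $\sum_{i=1}^n b_iP_i$ with mutually orthogonal pure states $P_i$. Since $\phi$ is onto, \eqref{radius} yields
$$
u\ler{\tfrac1n}\geq J_f(P_i,B)=j(1,b_i)+\sum_{k\neq i}j(0,b_k)\qquad(1\leq i\leq n).
$$
Averaging over $i$ gives $u(1/n)\geq\frac1n\sum_i u(b_i)$. The $b_i$ have mean $1/n$ and $u$ is strictly convex, so they all equal $1/n$. Thus $\phi(I/n)=I/n$, and $J_f(\phi(A),I/n)=J_f(A,I/n)$ for all states $A$. By the equality case of \eqref{radius}, $\phi(A)$ is pure if and only if $A$ is.
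\end{proof}

\begin{claim}\label{separate}
If two states $D,E$ satisfy $J_f(R,D)=J_f(R,E)$ for every pure state $R$, then $D=E$.
\end{claim}

\begin{proof}
The function $g(x)=f\ler{\frac{x+1}{2}}-f\ler{\frac x2}$ is strictly increasing on $[0,\infty)$. Let $R$ be pure. If $X=\sum_x xP_x$ is the spectral decomposition of a positive definite operator, then (b) and the scalar Jensen inequality with weights $\tr RP_x$ give $\tr Rf'(X)\leq f'(\tr RX)$. Hence, by \eqref{deriv}, every positive definite $A$ satisfies
\begin{align*}
F\ler{\frac{A+R}{2}}-F\ler{\frac A2}
&=\frac12\int_0^1\tr Rf'\ler{\frac{A+tR}{2}}dt\\
&\leq\frac12\int_0^1f'\ler{\frac{\tr (RA)+t}{2}}dt=g(\tr RA).
\end{align*}
The inequality between the two ends extends to all $A\geq0$ by continuity. It is an equality if $R$ projects onto an eigenvector of $A$, because adding $R$ then raises the eigenvalue $\tr RA$ by one and leaves the others alone. With $c(A)=\frac12F(A)-F(A/2)$, we have shown that
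\begin{equation}\label{key}
J_f(R,A)\geq c(A)-g(\tr RA),\quad\text{with equality if } RA=AR.
\end{equation}

By symmetry we may assume that $c(D)\leq c(E)$. Write $D=\sum_{i=1}^n d_iR_i$ with mutually orthogonal pure states $R_i$. Applying \eqref{key} to both sides of $J_f(R_i,D)=J_f(R_i,E)$, we get
$$
g(\tr R_iE)-g(d_i)\geq c(E)-c(D)\geq0\qquad(1\leq i\leq n).
$$
So $\tr R_iE\geq d_i$ for all $i$. Both sides sum to $1$, hence $\tr R_iE=d_i$ for all $i$. It follows that $\tr DE=\tr D^2$, and also that $c(D)=c(E)$. The latter allows us to exchange $D$ and $E$, which gives $\tr DE=\tr E^2$. Therefore $\tr(D-E)^2=0$, that is, $D=E$.
\end{proof}

By Claim~\ref{centre} and Lemma~\ref{pure}, there is a unitary or antiunitary $U$ with $\phi(R)=URU^*$ for all pure states $R$. Conjugation by $U$ is real linear and preserves eigenvalues, so it preserves $J_f$. For every state $D$ and every pure state $R$ we thus have
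$$
J_f(R,U^*\phi(D)U)=J_f(\phi(R),\phi(D))=J_f(R,D).
$$
Claim~\ref{separate} gives $U^*\phi(D)U=D$, which proves Theorem~\ref{jen}. \qed

\end{document}
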